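\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{defrem}[proposition]{Definition and Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hp}{hp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
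\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hsn}{\mathbf H^{\mathrm{sn}}}
\newcommand{\be}{\mathbf e}
\newcommand{\fa}{\mathfrak a}

\title{Second cohomology and nef cones\\ of Hilbert schemes of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HH$ be the Hilbert scheme of closed subschemes of complex projective $n$-space with Hilbert polynomial $p$. For all $n$ and $p$ we compute $H^2(\HH,\Z)$ in terms of the Macaulay coefficients of $p$ and identify it with the Picard group of the seminormalization of $\HH$. We also construct explicit nef line bundles on $\HH$. Unless $p$ satisfies one of finitely many numerical conditions, they span the nef cone. In particular, if $p$ is the Hilbert polynomial of a smooth variety of dimension $r\ge1$ which lies in no linear space of dimension $r+1$, then the nef cone of $\HH$ is simplicial of dimension $r+2$. The main tools are binomial Gr\"obner deformations and ideals fixed by unipotent groups.
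\end{abstract}

\section{Introduction}
Let $\HH=\Hilb^p(\PP^n)$ be the Hilbert scheme of closed subschemes of $\PP^n=\PP^n_\C$ with Hilbert polynomial $p$. It is projective, and by a theorem of R.~Hartshorne \cite{Ha} it is connected. One would like to know which line bundles it carries and which of them are ample. This has been worked out for special polynomials.

J.~Fogarty \cite{Fo} computed the Picard group for points in the plane, and W.-P.~Li, Z.~Qin and Q.~Zhang \cite{LQZ} found the nef cone in that case. The smooth Hilbert schemes were classified and described by R.~Skjelnes and G.~Smith \cite{SS}; see \cite{Ra} for a recent extension. The nef cones of certain smooth components are determined in \cite{Ch,CCN}. For whole Hilbert schemes in positive dimension, the strongest results known to us are those of G.~Gotzmann on non-planar curves of degree $d\ge3$ and genus $g$ in $\PP^3$. He showed in \cite{Go11} that the first Chow group has rank $3$ if $g\le(d-2)^2/4$ and rank $4$ otherwise. In the first range he determined the ample cone \cite{Go14}.

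In this paper we treat arbitrary $n$ and $p$. There are unique integers $a_1,\dots,a_n\ge0$, with partial sums $A_l=a_1+\dots+a_l$, such that
$$p(t)=\sum_{l=1}^n\ \sum_{s=A_{l-1}}^{A_l-1}\binom{t-s+n-l}{n-l}.$$
Put $\varepsilon=1$ if $a_n\ge1$ and $a_2+\dots+a_n\ge2$, and $\varepsilon=0$ otherwise. We call an index $j$ \emph{rigid} if a certain explicit polynomial, built from $a_j,\dots,a_n$, is not a Hilbert polynomial (Definition \ref{rigid}). In Theorem \ref{main} we show that
$$H^2(\HH,\Z)\cong\Pic(\Hsn)\cong\Z^\rho,\qquad \rho=\#\{l\mid a_l>0\}+\varepsilon+\#\{j\mid j\text{ is rigid}\},$$
where $\Hsn$ is the seminormalization of $\HH_{\mathrm{red}}$, and we give a basis. If no index is rigid, this basis consists of tautological line bundles on $\HH$ itself, and \emph{it spans the nef cone}. This case includes the Hilbert polynomial of every smooth variety which is not a hypersurface in a linear subspace (Corollary \ref{smooth}). In the presence of rigid indices we do not determine the whole nef cone, and some basis elements are constructed only on $\Hsn$ (cf.\ Question \ref{question}).

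The starting point is the thesis of S.~Fumasoli \cite{Fu} on connectedness of cohomological strata. Following D.~Mall \cite{Ma}, he moves towards the lexicographic ideal along binomial ideals. He controls these deformations by showing that the ideals are fixed by the unipotent group and that their saturated restrictions to linear subspaces form a Cohen--Macaulay filtration. We use deformations of the same kind, and the same filtration, to control the degrees of line bundles. Related binomial deformations occur in \cite{PS}. The use of additive group actions in the topology of Hilbert schemes goes back to G.~Horrocks \cite{Ho}, and the method of weights along torus-stable curves is familiar from \cite{GKM}.

\medskip
\emph{Sketch of the proof:} The complement of the lexicographic point is stratified by sets on which unipotent groups act without fixed points. Hence $H_2(\HH,\Z)$ is generated by curves (Proposition \ref{curves}). A class in $H^2(\HH,\Q)$ gives a weight to each monomial ideal. Most monomial ideals admit two deformations towards the lexicographic ideal with different directions, and these determine the weight (Proposition \ref{descent}). It follows that a class is determined by its degrees on a few test curves.

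Some test curves rotate a linear space attached to the lexicographic subscheme. If the corresponding index is not rigid, such a curve is superfluous (Proposition \ref{flexible}). If it is rigid, the curve is detected by a morphism from $\Hsn$ to a Grassmannian (section \ref{secgrass}). Finally, nefness is proved by passing to a generic initial module and comparing filtrations of Borel ideals (Theorem \ref{nef}).

\section{Preliminaries}
This section fixes the notation, defines the rigid indices and the test curves, and collects the facts on Borel ideals and generic initial ideals which are needed later.

\subsection{Notations and definitions}
\begin{convention}
Let $n\ge1$, $S=\C[x_1,\dots,x_{n+1}]$ and $P_l=\C[x_{l+1},\dots,x_{n+1}]$ for $0\le l\le n$. The subspace $\PP^l$ has the coordinates $x_1,\dots,x_{l+1}$. Except in generic initial ideals, monomials are ordered lexicographically with $x_1>\dots>x_{n+1}$, regardless of degree. The factor of a monomial $u$ in $x_1,\dots,x_l$ is denoted by $u_{\le l}$. If a monomial ideal $M$ is under discussion and $w$ is a monomial in $x_1,\dots,x_l$, we put
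$$K_w=\{h\in P_l\mid wh\in M\}.$$
We write $\hp(N)$ for the Hilbert polynomial of a graded module $N$, and compare polynomials by their values at large integers. The points of $\HH$ are viewed as non-zero saturated ideals.
\end{convention}

\begin{definition}
The polynomial $[s]_l=\hp(P_l(-s))=\binom{t-s+n-l}{n-l}$ is called the \emph{term} of \emph{level} $l$ and \emph{degree} $s$. With $[s]_{n+1}=0$ we have
\begin{equation}\label{pascal}
[s]_l=[s+1]_l+[s]_{l+1}.
\end{equation}
A polynomial is \emph{$\tau$-admissible} if it has the form $\sum_{i=1}^N[\tau+i-1]_{k_i}$ with $N\ge0$ and $1\le k_1\le\dots\le k_N\le n$.
\end{definition}

By Macaulay's theorem, $f$ is $\tau$-admissible if and only if $f(t+\tau)$ is the Hilbert polynomial of a proper closed subscheme of $\PP^n$. This subscheme can be chosen to be monomial and to lie in any given coordinate subspace of codimension less than $k_1$.

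\begin{lemma}\label{admissible}
Consider a finite sum of terms of positive level. Assume that for each of its terms $[s]_k$ there are at least $s-\tau$ terms of level $\le k$ and degree $<s$. Then the sum is $\tau$-admissible.
\end{lemma}
\begin{proof}
Arrange the terms by level, and within a level by degree. Then the $i$th term has degree at most $\tau+i-1$. Apply \eqref{pascal} to the first term for which this inequality is strict, and insert the new term at the beginning of the next level. The inequalities are preserved. Treating one level after the other, we reach equality everywhere in finitely many steps.
\end{proof}

\begin{notation}
Put $p_l=\sum_{k\ge l}\sum_{s=A_{k-1}}^{A_k-1}[s]_k$, so that $p_1=p$ and $p_{n+1}=0$. Put
$$m_l=x_1^{a_1}\cdots x_l^{a_l},\qquad G_l=(m_1x_1,\dots,m_{l-1}x_{l-1}).$$
The \emph{lexicographic ideal} in $\HH$ is $L=G_n+(m_n)$. We have $L=G_l+m_lL^{(l)}$, where $L^{(l)}\subset P_{l-1}$ is the lexicographic ideal with coefficients $0,a_{l+1},\dots,a_n$. By \cite{Go78} every ideal in $\HH$ is $A_n$-regular.

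Let $\HH_0$ be the Hilbert scheme with coefficients $0,a_2,\dots,a_n$. Multiplication by forms of degree $a_1$ is a bijective morphism
\begin{equation}\label{product}
\PP(S_{a_1})\times\HH_0\to\HH,
\end{equation}
hence a homeomorphism.
\end{notation}

\begin{definition}\label{rigid}
An index $j$ with $2\le j\le n$ is \emph{marked} if $a_j\ge1$ and $a_j+\dots+a_n\ge2$. In this case let $A=A_{j-1}$, and let $k\ge j$ be minimal with $a_j+\dots+a_k\ge2$. We define the \emph{type} of $j$, a polynomial $T_j$ and an integer $\tau_j$ as follows:
$$\begin{array}{llll}
\text{I:}& a_j\ge3, & T_j=\sum_{i=1}^{a_j}[A+\lfloor i/2\rfloor]_j, & \tau_j=A+\lceil a_j/2\rceil;\\[1mm]
\text{II:}& a_j+\dots+a_k=2, & T_j=[A]_j+[A+1]_k+[A+1]_{k+1}, & \tau_j=A+2;\\[1mm]
\text{III:}& a_j=1,\ a_k\ge2, & T_j=[A]_j+[A+1]_k+\sum_{i=1}^{a_k-1}[A+i]_k, & \tau_j=A+a_k.
\end{array}$$
A marked index $j$ is \emph{rigid} if $p_j-T_j$ is not $\tau_j$-admissible.
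\end{definition}

Rigidity depends only on $a_j,\dots,a_n$. If $k=n$, then $p_j=T_j$. So $j\le k<n$ for a rigid index.

\begin{defrem}\label{test}
We use three kinds of rational curves in $\HH$.

A) If $a_l>0$, let $F_l$ be the curve of the ideals $G_l+(m_l/x_l)\,\ell\,L^{(l)}$, where $\ell\in\PP\langle x_l,x_{l+1}\rangle$.

B) If $j$ is marked, let $R_j$ be the curve of the ideals $G_{j-1}+m_{j-1}\,g(L^{(j-1)})$, where $g$ runs through the special linear group of $\langle x_{j-1},x_j\rangle$. It is parametrized by $\ell=g(x_{j-1})\in\PP\langle x_{j-1},x_j\rangle$.

C) Let $\mathcal B$ be an ideal sheaf with $\hp(\cO/\mathcal B)=p-1$ and let $z\in\PP^n$. A pencil of hyperplanes in $\mathcal B\otimes\C(z)$ gives a pencil of subsheaves of colength one. We call this curve a \emph{punctual line}.

Punctual lines exist if and only if $\varepsilon=1$, and they all have the same homology class $E$. Indeed, they form a proper family with Grassmannian fibres over the set of pairs $(\mathcal B,z)$ such that $\mathcal B$ is not principal at $z$. By \eqref{product} this set is the product of a projective space with the universal subscheme over a Hilbert scheme with $a_1=0$. The universal subscheme is flat and proper over a connected base, and its lexicographic fibre is connected. So it is connected.
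\end{defrem}

\subsection{Borel ideals}
A monomial ideal is \emph{Borel} if it is stable under replacing a factor $x_k$ of a monomial by $x_i$ with $i<k$. We write monomials as words with non-decreasing indices. If a Borel ideal is generated in degrees $\le r$, then with each monomial of degree $\ge r$ it contains its prefix of length $r$.

\begin{notation}
Let $J\ne0$ be a saturated Borel ideal. Let $J_l$ be generated by the monomials $u_{\le l}$ with $u\in J$. The filtration $S=J_0\supset J_1\supset\dots\supset J_n=J$ is the one of \cite[section 3.3]{Fu}. Let $r_l$ be the largest degree of a minimal generator of $J_l$. Let $B_l$ be the set of monomials in $x_1,\dots,x_l$ which lie in $J_{l-1}$ but not in $J_l$. Its elements are the \emph{pieces of level $l$}.

If $J\in\HH$, let $\delta_l$ be the Hilbert function of $\C[x_1,\dots,x_{l+1}]/J_l$ minus that of $\C[x_1,\dots,x_{l+1}]/L_l$.
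\end{notation}

\begin{lemma}\label{pieces}
a) The monomials outside $J$ are partitioned into the sets of monomials of $wP_l$, where $w\in B_l$ and $1\le l\le n$.

b) We have $r_{l-1}\le r_l$. All pieces of level $l$ have degree $<r_l$, and each degree $s$ with $r_{l-1}\le s<r_l$ occurs. Hence, if there is a piece of level $k>l$ and degree $s$, then there are pieces of levels in $(l,k]$ of all degrees in $[r_l,s)$.

c) If $J\in\HH$, then $r_l\le A_l$, $\delta_l\ge0$, $\delta_l(s)=0$ for $s\ge A_l$, and
\begin{equation}\label{expansion}
p_{l+1}=\sum_s\delta_l(s)\,[s]_{l+1}+\sum_{k>l}\ \sum_{w\in B_k}[\deg w]_k .
\end{equation}
\end{lemma}
\begin{proof}
a) For $u\notin J$ take the least $l$ with $u\notin J_l$. Then $u_{\le l}\in B_l$.

b) The first claim is clear. If $w\in B_l$, then $wx_l^N\in J_l$ for large $N$. So the prefix of length $r_l$ of this monomial lies in $J_l$, whence $\deg w<r_l$. The proper prefixes of length $\ge r_{l-1}$ of a minimal generator of $J_l$ lie in $B_l$.

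c) On $\PP^l$ both $J_l$ and $L_l$ are saturated ideals with coefficients $a_1,\dots,a_l$. So they are $A_l$-regular, which gives the first and the third claim. The lexicographic ideal with the Hilbert function of $J_l$ has saturation $L_l$, whence $\delta_l\ge0$. The two sums in \eqref{expansion} are $\hp(S/J_l)-\hp(S/L_l)$ and $\hp(J_l/J)$.
\end{proof}

\subsection{Generic initial ideals and reverse lexicographic order}
Generic initial ideals are always taken with respect to the reverse lexicographic order. In a free module $S^N$ we compare the monomials first and the indices of the basis vectors afterwards. The following results hold in characteristic zero.

\begin{proposition}\label{gin}
a) \emph{(Galligo, Bayer--Stillman; \cite[15.7, 15.9, 20.5]{E}, \cite{Gr,Pa})} The generic initial module of a saturated graded submodule $\cM\subset S^N$ is a direct sum $\bigoplus_iJ^{(i)}$ of saturated Borel ideals. The largest degree of its minimal generators is the regularity of $\cM$. The saturated restriction of $\cM$ to a general $\PP^l$ has the generic initial module $\bigoplus_iJ^{(i)}_l$.

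b) \emph{(Crystallization; \cite[2.28]{Gr})} If an ideal is generated in degrees $\le e$ and its generic initial ideal has no minimal generator of degree $e+1$, then the latter is generated in degrees $\le e$.

c) \emph{(Socle Lemma; \cite[3.11]{HU})} Let $N$ be a finitely generated graded module and $h$ a general linear form. If the kernel of $h:N(-1)\to N$ is non-zero, then its initial degree is larger than the initial degree of the socle of the cokernel.\hfill$\square$
\end{proposition}

\section{Binomial deformations}
We first show that the second homology of $\HH$ comes from curves. Then we study the torus-stable curves which start at a given monomial ideal. Throughout this section $\nu\ge A_n$ is a fixed large integer.

\subsection{Ideals fixed by unipotent groups}\label{secunip}
Let $U$ be the group generated by the substitutions $x_k\mapsto x_k+sx_i$ with $i<k$ and $s\in\C$. For $I\in\HH\setminus\{L\}$ let $u$ be the largest monomial of degree $\nu$ outside $I$, and let $v$ be the smallest monomial which occurs in an element of $I_\nu$. Then $u>v$, because $I_\nu$ is not a lexicographic segment. Let $\HH(u,v)$ be the locally closed set of all ideals with given $u$ and $v$. Its boundary lies in the union of $\{L\}$ and the strata with a smaller interval $[v,u]$.

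\begin{lemma}\label{unipotent}
On $\HH(u,v)$ a connected unipotent group acts without fixed points.
\end{lemma}
\begin{proof}
The group $U$ acts unitriangularly on $S_\nu$, so it preserves the stratum. Let $I$ be a fixed point of $U$. We claim:

$(*)$ No element of $I_\nu$ has a smallest monomial $v'$ with $\deg v'_{\le i}\le\deg u_{\le i}$ for all $i$.

Otherwise $u$ arises from $v'$ by successive replacements of some $x_k$ by an $x_i$ with $i<k$. Applying the corresponding operators $x_i\partial/\partial x_k$ gives an element of $I_\nu$ with smallest monomial $u$. All larger monomials lie in $I$, so $u\in I$, which is false.

If $\deg v_{\le i}\le\deg u_{\le i}$ for all $i$, then $(*)$ shows that $U$ has no fixed point. Otherwise let $l$ be maximal with $\delta:=\deg v_{\le l}-\deg u_{\le l}>0$. Put $w=v_{\le l}$ and $w'=u_{\le l}$, so that $w<w'$. Let $I^+$ be the ideal spanned by the monomials $f$ with $f_{\le l}\ge w$, and $I^-$ the one spanned by those with $f_{\le l}>w'$. In degrees $\ge\nu$ every ideal of the stratum lies between $I^-$ and $I^+$.

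Define a linear map $\theta$ by $\theta(wh)=w'x_{n+1}^\delta h$ for $h\in P_l$, and $\theta=0$ on all other monomials. It induces an $S$-linear endomorphism of $I^+/I^-$ with square zero. So the unitriangular maps $1+s\theta$ act on $\HH(u,v)$. Together with $U$ they generate a connected unipotent group. A fixed point would contain an element with smallest monomial $v'=w'x_{n+1}^\delta v/w$. By the maximality of $l$ this contradicts $(*)$.
\end{proof}

\begin{proposition}\label{curves}
We have $H_1(\HH,\Z)=0$, and $H_2(\HH,\Z)$ is generated by algebraic curves.
\end{proposition}
\begin{proof}
Choose in the group of Lemma \ref{unipotent} a normal series with quotients $\mathbb G_a$. The points fixed by one member of the series but not by the next one carry a free action of $\mathbb G_a$. A variety with such an action contains a stable open subset isomorphic to $\mathbb A^1\times W$ with $W$ irreducible and affine. So there are closed sets $\{L\}=Y_0\subset\dots\subset Y_N=\HH$ whose successive differences have this form.

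The group $H_i(Y_k,Y_{k-1};\Z)$ is the Borel--Moore homology group $H^{BM}_{i-2}(W)$. It vanishes for $i\le1$. For $i=2$ it vanishes unless $W$ is a point, and then it is generated by the closure of $\mathbb A^1$. Now use the long exact sequences.
\end{proof}

\subsection{Edges}
\begin{defrem}
An \emph{edge} is the closure in $\HH$ of a one-dimensional orbit of the diagonal torus. Let $I$ be a point of this orbit. Then $I$ is spanned by polynomials whose exponents differ by vectors on a fixed line in $\Q^{n+1}$, the \emph{direction} of the edge. The edge contains two monomial ideals $M$ and $M'$. In degrees $\ge\nu$ they are spanned by the smallest, respectively the largest, monomials of the elements of $I$. We say that the edge leads \emph{from $M$ to $M'$}.

For each monomial $f$ of degree $\ge\nu$, the ideal $M'$ contains at least as many monomials $\ge f$ of that degree as $M$ does. We order the finitely many monomial ideals in $\HH$ as follows: list their monomials of degree $\nu$ increasingly, and compare the lists at the first difference. Then $M<M'$.

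A monomial ideal is \emph{movable} if two edges with different directions start at it, or if a punctual line does.
\end{defrem}

For $i<k$ let $M[x_k\to x_i]$ be the limit for $s\to\infty$ of the image of $M$ under $x_k\mapsto x_k+sx_i$. Either $M$ is stable under these substitutions, or there is an edge of direction $\be_i-\be_k$ from $M$ to $M[x_k\to x_i]$. The proof of Lemma \ref{unipotent} shows that a monomial ideal $M\neq L$ is moved by such a substitution or by $1+\theta$. Hence \emph{at every monomial ideal $M\ne L$ some edge starts}.

\begin{lemma}\label{division}
Let $M\in\HH$ be monomial, and let $w<w'$ be monomials in $x_1,\dots,x_l$, where $l\le n$. Assume that $w$ is a minimal generator of the ideal generated by the $f_{\le l}$ with $f\in M$, that $w'\notin M$, and that $x_iw'\in M$ for all $i\le l$. Then $M$ is movable in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $w$ divides $w'$, and $M$ is stable under replacing $x_k$ by $x_i$ whenever $i\le l<k$;
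\item[\rm(ii)] $K_w$ is contained in a principal monomial ideal $(h_0)$ with $\deg(wh_0)>\deg w'$;
\item[\rm(iii)] $\deg w=\deg w'$ and $K_w\subset K_{w'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h_0=1$ in cases (i) and (iii). Let $h_1\in P_l$ be a monomial, minimal under divisibility, with $(K_w:h_0h_1)\not\subset K_{w'}$, and put $h=h_0h_1$. Define $\varphi:K_w\to P_l/K_{w'}$ on monomials by $\varphi(f)=f/h$ if $h\mid f$, and $\varphi(f)=0$ otherwise. This map is non-zero, and it is $P_l$-linear by the minimality of $h_1$.

We have $\delta:=\deg(wh)-\deg w'>0$. This is clear in cases (ii) and (iii). In case (i), if $\deg h\le\deg(w'/w)$ and $whf\in M$, we could replace the letters of $h$ by letters of $w'/w$ and obtain $w'f\in M$. This is against the choice of $h$.

The monomials $f\in M$ with $f_{\le l}\neq w$ span an ideal $M^0$ with $M/M^0\cong wK_w$. Moreover $w'P_l/w'K_{w'}$ is an $S$-submodule both of $S/M^0$ and of $S/M$. In particular it has no non-zero submodule of finite length. For a monomial $g\in P_l$ of degree $\delta$, the ideals
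$$M^0+\bigl(wf+s\,w'g\,\varphi(f)\mid f\in K_w\bigr),\qquad s\in\C,$$
are graphs of homomorphisms, so they have the Hilbert function of $M$. If $g\varphi\neq0$, they form an edge which starts at $M$. Its direction is given by the exponent of $w'g/(wh)$. Distinct monomials $g$ give distinct directions, as $w\ne w'$.

If two variables act non-nilpotently on the image of $\varphi$, their $\delta$th powers give two edges. Otherwise this image defines a non-zero sheaf supported at a coordinate point $z$. Locally at $z$, choose a socle monomial $f'$ of $w'\cdot\operatorname{Im}\varphi$ and a minimal generator $f$ of $M$ with $f_{\le l}=w$. As $w'\nmid w$, both are minimal generators of $M+(f')$. Replacing $f$ by $f+sf'$ gives a punctual line which starts at $M$.
\end{proof}

\subsection{Movable ideals}
In this subsection let $n\ge2$ and $a_1=0$. So the ideals in $\HH$ have no common factor. We write $x=x_1$ and $y=x_2$, and $\sigma$ denotes the transposition of $x$ and $y$.

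\begin{definition}
A monomial ideal $M\in\HH$ is \emph{$x$-heavy} if there is $b\ge1$ such that the polynomial $\hp(x^b\cdot S/M)$ is zero or of degree $<n-2$, and
$$\hp(x^b\cdot S/M)+\sum_{s=0}^{b-1}[s]_2\ \le\ \hp\bigl(S/(M+(x))\bigr).$$
It is \emph{$y$-heavy} if $\sigma M$ is $x$-heavy.
\end{definition}

The multiples of $x^b$ of a given degree form a lexicographic segment. Hence an edge which starts at an $x$-heavy ideal ends at an $x$-heavy ideal.

\begin{proposition}\label{descent}
Let $M\in\HH$ be a monomial ideal with $x\notin M$ which is not movable. Then $\sigma M>M$, and $M$ is not $x$-heavy.
\end{proposition}
\begin{proof}
There is at most one pair $i<k$ such that $M$ is not stable under replacing $x_k$ by $x_i$. If there is no such pair with $i=1$, then $M$ contains a power of $x$. Let $x^a$ be the largest power outside $M$. Then Lemma \ref{division}\,(i) applies with $l=1$, $w=1$ and $w'=x^a$. So the pair exists and has $i=1$. It has $k=2$, for otherwise we could pass from $x_k$ to $x$ through $y$. Thus an edge of direction $\be_1-\be_2$ starts at $M$.

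Let $M^+\subset\C[x,y]$ be generated by the $f_{\le2}$ with $f\in M$. Since $M$ contains a monomial without $x$ and one without $y$, it contains powers of $x$ and of $y$. Suppose that $xw$ or $yw$ is not in $M$ for a minimal generator $w$ of $M^+$. Then $w$ properly divides a socle monomial $w'$ of $\C[x,y]/(M\cap\C[x,y])$, and Lemma \ref{division}\,(i) applies with $l=2$. Hence
$$M=(x,y)M^+S+\sum_w wK_w,$$
where $w$ runs through the minimal generators of $M^+$. Here $M^+\ne(1)$ because $x\notin M$.

The ideals $K_w\subset P_2$ are saturated, and each of them can be deformed independently of the others. If one of them were not lexicographic, an edge starting at it would give a second direction at $M$. So all $K_w$ are lexicographic, and any two of them are comparable under inclusion.

Let $y^c$ and $x^{c'}$ be the pure powers among the minimal generators of $M^+$. If $x^c\in M$, then Lemma \ref{division}\,(ii) applies with $l=1$, $w=1$, $w'=x^a$ and $h_0=y^c$. So $x^c\notin M$, and $c'\ge c$. If $c'=c$ and $K_{y^c}\subset K_{x^c}$, then Lemma \ref{division}\,(iii) applies. We conclude:
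$$c'>c,\qquad\text{or}\qquad c'=c\ \text{ and }\ K_{x^c}\subsetneq K_{y^c}.$$
In both cases the smallest monomial of $(\sigma M)_\nu$ is larger than that of $M_\nu$. So $\sigma M>M$.

Suppose that $M$ is $x$-heavy with exponent $b$. The degree condition gives $x^b\in M^+$, so $b\ge c'$. We have
$$\hp\bigl(S/(M+(x))\bigr)=\sum_{s=0}^{c-1}[s]_2+\hp\bigl((P_2/K_{y^c})(-c)\bigr),$$
so $b\le c$. Hence $b=c=c'$, and the defining inequality reads $\hp(P_2/K_{x^c})\le\hp(P_2/K_{y^c})$. This contradicts $K_{x^c}\subsetneq K_{y^c}$.
\end{proof}

\section{Rigid indices}
In section \ref{secweights} we show that the curves $R_j$ are needed only for rigid $j$. In the other two subsections we show that each rigid index gives rise to a line bundle.

\subsection{Weights}\label{secweights}
Let $\xi\in H^2(\HH,\Q)$. The classifying space of $\mathrm{SL}_{n+1}$ is $3$-connected, so $\xi$ has a unique equivariant lift. Restricting it to the diagonal torus and to a monomial ideal $M$, we get a \emph{weight}
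$$\wt(M)\in\Q^{n+1}/\Q(1,\dots,1).$$
The map $\wt$ commutes with permutations of the variables. If $C$ is an edge from $M$ to $M'$, then $\wt(M)-\wt(M')$ lies on the direction of $C$, and it is zero if and only if $\xi\cdot C=0$.

Every curve degenerates under the torus to a sum of edges. By Proposition \ref{curves} we therefore have $\xi=0$ if $\wt$ is constant.

For $n\ge2$ and $a_1=0$ let $\HH'=\{I\in\HH\mid x\in I\}$. This is the Hilbert scheme of $\PP^{n-1}$ with coefficients $a_2,\dots,a_n$.

\begin{lemma}\label{kappa}
Let $n\ge2$ and $a_1=0$. Assume that $\xi$ vanishes on $\HH'$ and on all punctual lines. Then there is $\kappa\in\Q$ such that $L$ and all $x$-heavy ideals have the weight $\kappa\be_1$, and all $y$-heavy ideals have the weight $\kappa\be_2$. If $\kappa=0$, then $\xi=0$.
\end{lemma}
\begin{proof}
Every monomial ideal of $\HH'$ is joined to $L$ by edges in $\HH'$. So these ideals have a common weight. It is invariant under the permutations which fix $x$, hence of the form $\kappa\be_1$.

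Let $M$ be movable, and assume that all edges starting at $M$ end at ideals of weight $\omega$. Then $\wt(M)=\omega$: either $\wt(M)-\omega$ lies on two different lines, or one of the edges is a punctual line.

By Proposition \ref{descent} an $x$-heavy ideal outside $\HH'$ is movable. Descending induction gives the claim on $x$-heavy ideals, and symmetry gives the one on $y$-heavy ideals. If $\kappa=0$, the same induction shows that all weights vanish. Indeed, an ideal $M\notin\HH'$ which is not movable satisfies $\sigma M>M$, so $\wt(M)=\sigma\wt(\sigma M)=0$.
\end{proof}

\begin{proposition}\label{flexible}
In Lemma \ref{kappa} assume that the index $2$ is marked but not rigid. Then $\kappa=0$.
\end{proposition}
\begin{proof}
In each type we give a monomial ideal $N_0$ with $\hp(S/N_0)=T_2$, a minimal generator $f$ of degree $\tau_2$, and an ideal $\mathfrak l$ generated by variables. They are chosen so that $N_0$ modulo $\mathfrak lf$ and the other generators is $(S/\mathfrak l)(-\tau_2)$. Since $p-T_2$ is $\tau_2$-admissible, there is a monomial ideal $K\supset\mathfrak l$ with $\hp((S/K)(-\tau_2))=p-T_2$. We replace $f$ by $fK$ in $N_0$ and saturate. This gives a monomial ideal $N\in\HH$.

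\emph{Type I.} Put $z=x_3$, $\alpha=\lceil a_2/2\rceil\geq2$ and $\beta=\lfloor a_2/2\rfloor$. Take
$$N_0=(x,z^\beta)\cap(y,z^\alpha)=(xy,\,yz^\beta,\,z^\alpha),\qquad\mathfrak l=(x,z).$$
Take $f=z^\alpha$ if $a_2$ is even and $f=yz^\beta$ if $a_2$ is odd. Then $N$ contains $xy$ and $z^{\beta+1}$. Limits preserve inclusions, so
\begin{align*}
x^2&\in N[y\to x]\subset(x,z^\alpha),\\
x^{\beta+1}&\in N[z\to x]\subset(x,yz^\beta),\\
y^{\beta+1}&\in N[z\to y]\subset(y,xz^\alpha).
\end{align*}
The first two ideals are $x$-heavy, whence $\wt(N)=\kappa\be_1$. The third one is $y$-heavy. So $\kappa(\be_1-\be_2)$ is a multiple of $\be_2-\be_3$, and $\kappa=0$.

In the remaining types we write $z_i=x_{i+2}$. It suffices to show that $N[z_i\to x]$ is $x$-heavy and $N[z_i\to y]$ is $y$-heavy for $i=1,2$, since then $\kappa\be_1=\wt(N)=\kappa\be_2$. We take $b=1$ and give the argument for $M=N[z_1\to x]$. The other three cases are proved in the same way.

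\emph{Type II.} If $k=n$, then $R_2$ is a punctual line joining $\sigma L$ and $L$, so $\kappa=0$. Let $k<n$. Take
$$N_0=(x,y)(z_1,\dots,z_k),\qquad f=yz_1,\qquad\mathfrak l=(x,z_2,\dots,z_k).$$
Then $M\subset(x,y)\cap(x,z_2,\dots,z_k)$, so $\hp(S/(M+(x)))\ge[0]_2+[1]_k$. It follows that $\hp(x\cdot S/M)$ is zero or of degree $<n-k$. So $M$ is $x$-heavy.

\emph{Type III.} Here $k\ge3$. Take
$$\mathfrak l=(z_1,\dots,z_{k-1}),\qquad f=xy^{a_k-1},\qquad N_0=(x,y)\mathfrak l+(f).$$
Then $N$ is the saturation of $(x,y)\cap N_1$ with $N_1=\mathfrak l+fK$, and $p=[0]_2+\hp(S/N_1)-[0]_{k+1}$. The limit $N_2$ of $N_1$ arises from $N_1$ by interchanging $x$ and $z_1$. Since $y\mid f$, we have $N_2+(x,y)=(x,y,z_2,\dots,z_{k-1})$. Up to saturation $M+(x)\subset(x,y)\cap N_2$, so
$$\hp\bigl(S/(M+(x))\bigr)\ge[0]_2+\hp(S/N_1)-[0]_k=p-[1]_k.$$
Thus $\hp(x\cdot S/M)\le[1]_k$. As $p\ge T_2\ge[0]_2+2[1]_k$, the ideal $M$ is $x$-heavy.
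\end{proof}

\begin{corollary}\label{upper}
A class $\xi\in H^2(\HH,\Q)$ is zero if it vanishes on all curves $F_l$, on all punctual lines, and on the curves $R_j$ with $j$ rigid.
\end{corollary}
\begin{proof}
We use induction on $n$. In the product \eqref{product}, $F_1$ is a line in the first factor, and the other test curves come from those of $\HH_0$. By the K\"unneth formula we may assume that $a_1=0$. If $p=0$, then $\HH$ is a point. So let $p\ne0$, whence $n\ge2$.

The test curves of $\HH'$ are test curves of $\HH$, with indices shifted by one. By induction $\xi$ vanishes on $\HH'$, and Lemma \ref{kappa} applies. If $2$ is not marked, then $\sigma L=L$, so $\kappa=0$. If $2$ is rigid, then $R_2$ is an edge from $\sigma L$ to $L$ on which $\xi$ vanishes, so $\kappa=0$. Otherwise use Proposition \ref{flexible}.
\end{proof}

\subsection{Borel ideals in the rigid case}
In this subsection $j$ is a rigid index, $A=A_{j-1}$, and $J\in\HH$ is a Borel ideal.

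\begin{lemma}\label{typeI}
Let $j$ be of type I and put $e=A+\lfloor a_j/2\rfloor$. Let $G$ be generated by the monomials of $J_j$ of degree $\le e$.

a) The ideal $J_j$ has exactly one minimal generator $g$ of degree $>e$, and $J_j/G\cong P_{j-1}(-r_j)$.

b) There is $l\ge j$ such that $J_l$ and $G$ agree in all degrees $\le e+1$.
\end{lemma}
\begin{proof}
Put $d=a_j$ and $\beta=\lfloor d/2\rfloor$. For $s\ge0$ let $b_s$ be the number of pieces of level $j$ and degree $A+s$. Recall that $r_{j-1}\le A$. So a prefix of length $\ge A$ of such a piece, and a proper prefix of length $\geq A$ of a minimal generator of $J_j$, is again such a piece.

Assume that $b_s=1$ for some $s\ge1$, and let $w$ be the corresponding piece. Replacing its last letter by $x_j$ gives a piece, so $w$ ends with $x_j$. Hence $wx_j$ is the only possible piece of level $j$, and the only possible minimal generator of $J_j$, of degree $A+s+1$. In particular $b_{s+1}\le1$.

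The expansion \eqref{expansion} of $p_j$ has exactly $d$ terms of level $j$, as one sees from the leading coefficient. Let $s_1\le\dots\le s_d$ be their degrees. Exactly $b_s$ of them equal $A+s$.

\emph{Case 1: $r_j\ge e+2$.} Then $b_0,\dots,b_{\beta+1}\ge1$. If $b_\beta\ge2$, then $b_1,\dots,b_\beta\ge2$, and we get $d\ge2\beta+2$, which is false. So $b_s=1$ for $\beta\le s<r_j-A$. Thus $J_j$ has a single minimal generator $g$ of degree $>e$. It has degree $r_j$ and ends with $x_j$. The monomials of $J_j$ outside $G$ are those with prefix $g$, which gives a). For b) take $l=j$.

\emph{Case 2: $r_j\le e+1$.} We claim that $s_i\le A+\lfloor i/2\rfloor$. Let $s_i=A+s$ with $s\ge1$; then $s\le\beta$. If $b_1,\dots,b_{s-1}\ge2$, then at least $2s-1$ terms precede the $i$th one. Otherwise $b_{s'}\le1$ for all $s'\ge s$, so $d-i\le\beta-s$. In both cases $i\ge2s$.

By \eqref{pascal}, $p_j-T_j$ is therefore the sum of the terms given by the pieces of level $>j$ and of some additional terms of level $j+1$ and degree $<e$. Lemmas \ref{admissible} and \ref{pieces}\,b) show that this sum is $\tau_j$-admissible in each of the following situations: $r_j\le\tau_j$; or the sum is empty; or its lowest level contains a term of degree $\le e$. Since $j$ is rigid, none of them occurs.

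Hence $d$ is even and $r_j=e+1$. There are no additional terms, so $b_\beta=1$, and a) follows as in Case 1. There is a least $l>j$ with $B_l\ne\emptyset$, and all elements of $B_l$ have degree $>e$. An element of $B_l$ of least degree is a minimal generator of $J_{l-1}=J_j$, so it is $g$. This proves b).
\end{proof}

\begin{lemma}\label{typeII}
Let $j$ be of type II or III. Put $l=k+1$ in type II and $l=k$ in type III. Then $\delta_j=0$, and $\delta_l(s)=0$ for $s\le A+1$. There is no $w\in B_l$ of degree $\le A+1$ with $wx_l\in J_l$.
\end{lemma}
\begin{proof}
Call a term in the expansion \eqref{expansion} of $p_{j+1}$ \emph{low} if it has level $\le l$ and degree $\le A+1$. We show that the low terms are the same as for $L$: there is none if $a_j=2$, and there is only $[A+1]_k$ if $a_j=1$. The terms coming from $\delta_j$ have level $j+1$ and degree $<A+a_j$, so this gives the claims on $\delta_j$ and $\delta_l$.

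As $r_j\le A+2$, Lemmas \ref{admissible} and \ref{pieces}\,b) show that the expansion is $(A+2)$-admissible, and stays so if we delete or add terms of degree $\le A+1$.

Let $a_j=2$. Then $p_j-T_j=p_{j+1}-[A+1]_{j+1}$. If there were a low term, we could subtract $[A+1]_{j+1}$ from it by \eqref{pascal}, and $j$ would not be rigid.

Let $a_j=1$. Then $r_j\le A+1$. There are no terms of level $<k$ and exactly $a_k$ terms of level $k$. The first of them has degree $s_1\le A+1$.

In type II we have $p_j-T_j=p_{j+1}-[A+1]_k-[A+1]_{k+1}$. Subtract $[A+1]_k$ from $[s_1]_k$. If $s_1\le A$, or if there was a second low term, a low term of level $k+1$ remains. From it we can subtract $[A+1]_{k+1}$, and $j$ would not be rigid.

In type III suppose that there are two low terms, and subtract $[A+1]_k$ from one of them. A low term of level $k$ remains, so the result is $(A+1)$-admissible by Lemmas \ref{admissible} and \ref{pieces}\,b). Its admissible expansion begins with $\sum_{i=1}^{a_k-1}[A+i]_k$, and $j$ would not be rigid. So there is only one low term. Since $a_k\ge2$, Lemma \ref{pieces}\,b) shows that there are pieces of level $k$ of degrees $A+1$ and $A+2$. The first one, say $w$, gives the low term and is the prefix of the second one. So $wx_i\notin J_k$ for some $i\le k$, whence $wx_k\notin J_k$.

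This proves the last claim in type III. In type II the set $B_l$ has no element of degree $\le A+1$.
\end{proof}

\subsection{Morphisms to Grassmannians}\label{secgrass}
Let $Y$ be a Grassmannian. Suppose that a closed subset of $\HH\times Y$ maps bijectively onto $\HH$. In characteristic zero such a proper bijection is dominated by $\Hsn$, so we obtain a morphism $\Hsn\to Y$. We construct such a subset for each rigid index. The use of derivations below is the standard device for lifting from general sections, cf.\ \cite{Gr,HU}.

\begin{proposition}\label{grassI}
Let $j$ be rigid of type I and $e=A_{j-1}+\lfloor a_j/2\rfloor$. For each $I\in\HH$ there is a unique linear subspace $\Lambda\subset\PP^n$ of codimension $j-1$ such that
$$\Hom(\tilde I,\cO_\lambda(-e-1))\neq0\quad\text{for all lines }\lambda\subset\Lambda.$$
The pairs $(I,\Lambda)$ form a closed set.
\end{proposition}
\begin{proof}
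Closedness follows from the semicontinuity of $\Hom$. Let $J$ be the generic initial ideal of $I$, and take $G$ and $l$ from Lemma \ref{typeI}.

Let $\mathbb A$ be the affine space with coordinates $y_{ab}$, where $b\le l+1<a\le n+1$. Define $\phi:\mathbb A\times\PP^l\to\PP^n$ by $x_a=\sum_by_{ab}x_b$. This is a bundle of affine spaces over an open subset of $\PP^n$. Its relative tangent sheaf is spanned by the derivations
$$D=x_b\,\partial/\partial y_{ac}-x_c\,\partial/\partial y_{ab}.$$
Let $I'\subset\C(y)[x_1,\dots,x_{l+1}]$ be the saturation of the ideal generated by $\phi^*I$. Its generic initial ideal is $J_l$. Let $\fa$ be generated by the forms of degree $\le e$ in $I'$. By Lemma \ref{typeI}\,b) and Proposition \ref{gin}\,b), $\fa$ has the generic initial ideal $G$ and agrees with $I'$ in degree $e+1$.

Each $D$ kills $\phi^*S$ and the variables $x_b$, so it preserves $I'$. It raises degrees by one, so it preserves $\fa$. Hence it preserves $(\fa:I')$ and, in characteristic zero, the minimal primes of this ideal. By Lemma \ref{typeI}\,a) the module $I'/\fa$ has codimension $j-1$ and multiplicity one. So it has a single minimal prime of codimension $j-1$, and this prime is linear.

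The corresponding subvariety of $\mathbb A\times\PP^l$ is stable under all $D$. By generic smoothness it is the closure of $\phi^{-1}(\Lambda)$ for a subvariety $\Lambda\subset\PP^n$ of codimension $j-1$. A general section of $\Lambda$ is linear, so $\Lambda$ is linear.

Now restrict further to a general subspace $\Pi$ of dimension $j$. We obtain ideals $\fa''\subset I''$ with generic initial ideals $G\subset J_j$, where $\tilde I''=\tilde I\otimes\cO_\Pi$ and $\fa''$ is generated by the forms of degree $\le e$ in $I''$. By Lemma \ref{typeI}\,a) the module $I''/\fa''$ is cyclic and has the Hilbert function of a line, shifted by $r_j$. Its support contains the line $\lambda=\Lambda\cap\Pi$. So there is an exact sequence
$$0\to\tilde\fa''\to\tilde I\otimes\cO_\Pi\to\cO_\lambda(-r_j)\to0 .$$
As $r_j\ge e+1$, the required condition holds for a general line in $\Lambda$, hence for all lines.

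Let $\Lambda'$ be another such subspace and $\lambda'=\Lambda'\cap\Pi$. A non-zero map $\tilde I\to\cO_{\lambda'}(-e-1)$ kills $\tilde\fa''$, so it factors through $\cO_\lambda(-r_j)$. Thus $\lambda'=\lambda$ for general $\Pi$, and $\Lambda'=\Lambda$.
\end{proof}

\begin{proposition}\label{grassII}
Let $j$ be rigid of type II or III, let $A=A_{j-1}$, and let $l$ be as in Lemma \ref{typeII}. For each $I\in\HH$ there is a unique subspace $V\subset S_{A+1}$ of dimension $\dim(G_j)_{A+1}$ such that $V\cdot S/I$ has codimension $>l$. The pairs $(I,V)$ form a closed set.
\end{proposition}
\begin{proof}
The Hilbert polynomial of $S/(I+(V))$ can only increase under specialization. This gives closedness. Let $I^*$ be the intersection of the primary components of $I$ of codimension $\le l$. The condition on $V$ says that $V\subset I^*$. So we have to show that $\dim I^*_{A+1}=\dim(G_j)_{A+1}$.

Let $J$ and $J^*$ be the generic initial ideals of $I$ and $I^*$. Then $J^*_l=J_l$ by Proposition \ref{gin}\,a). We claim that $J^*$ has no pieces of level $>l$ and degree $\le A+1$. By Lemma \ref{typeII} and induction it suffices to prove the following for $l\le i<n$: if $J^*$ has a piece of level $i+1$ and degree $\le A+1$, then it has a piece $w$ of level $i$ and degree $\le A+1$ with $wx_i\in J^*_i$.

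Let $\cI_i$ be the restriction of $\tilde I^*$ to a general $\PP^i$. The subscheme defined by $\cI_{i+1}$ has no closed associated points, so $N=H^1_*(\cI_{i+1})$ has finite length. A piece of level $i+1$ and degree $\le A+1$ means that some section of $\cI_i$ of this degree does not lift to $\cI_{i+1}$. So $x_{i+2}:N(-1)\to N$ has a non-zero kernel in that degree. The cokernel is a submodule of $H^1_*(\cI_i)$. By Proposition \ref{gin}\,c), $H^1_*(\cI_i)$ has a socle element of degree $\le A$.

Hence the coordinate ring of the section by $\PP^i$, taken modulo $x_{i+1}$, has a socle element of degree $\le A+1$. Graded Betti numbers do not drop on passing to the initial ideal. So $\C[x_1,\dots,x_i]/J_i^*$ has a socle monomial $w$ of such a degree. This $w$ is the required piece.

The claim and Lemma \ref{typeII} give $\dim I^*_{A+1}=\dim(J_l)_{A+1}=\dim(L_l)_{A+1}=\dim(G_j)_{A+1}$.
\end{proof}

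\begin{definition}
For a rigid index $j$ let $\cP_j$ be the pull-back to $\Hsn$ of the Pl\"ucker bundle under $I\mapsto\Lambda$, respectively $I\mapsto V$.
\end{definition}

\begin{lemma}\label{degreeP}
The bundle $\cP_j$ has degree $1$ on $R_j$. It has degree $0$ on $F_i$ for $i\ge j$, on $R_i$ for $i>j$, and on $E$.
\end{lemma}
\begin{proof}
Put $A=A_{j-1}$. Each ideal $I$ on one of these curves $F_i$ or $R_i$ contains $G=G_{j-1}+(m_{j-1}\ell)$ for a linear form $\ell$. This form runs through a pencil on $R_j$ and equals $x_{j-1}$ on the other curves. Moreover $I/G$ is the product of $m_{j-1}$, of a form of degree $a_j$, and of a non-zero ideal on the subspace $x_1=\dots=x_{j-2}=\ell=0$.

In type I this subspace is $\Lambda$, because $A+a_j\ge e+1$. In the other types $V=G_{A+1}$. This gives the degrees on the $F_i$ and $R_i$.

Along a punctual line, the general section by $\PP^j$ is constant, and so is $I^*$ if $l<n$. If $l=n$, then $j$ has type II and $p_j-T_j=a_n-1$. Rigidity then forces $a_n=0$, and there are no punctual lines.
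\end{proof}

\section{Line bundles on the Hilbert scheme}
We now define the tautological line bundles, prove that they are nef, and deduce the main theorem.

\subsection{Tautological line bundles}
\begin{defrem}\label{taut}
Let $\mathcal Z\subset\HH\times\PP^n$ be the universal subscheme and $\pi$ the first projection. For $t\ge A_n$ put $\mathcal D_t=\det\pi_*\cO_{\mathcal Z}(t)$. For a curve $C$ in $\HH$, Riemann--Roch shows that $q_C(t)=\mathcal D_t\cdot C$ is a polynomial of degree $\le n$. Put
$$Q_l=[A_{l-1}]_{l-1}-p_l\qquad(1\le l\le n+1).$$
This polynomial has degree $n-l+1$ and leading coefficient $1/(n-l+1)!$. So the $Q_l$ form a basis of the integer-valued polynomials of degree $\le n$. The coordinates in this basis are integral linear combinations of the values at $A_n,\dots,A_n+n$. The same combinations of the $\mathcal D_t$ define line bundles $\cL_1,\dots,\cL_{n+1}$ on $\HH$ such that
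$$q_C=\sum_{l=1}^{n+1}(\cL_l\cdot C)\,Q_l\qquad\text{for all curves }C.$$

We have $q_{F_l}=\hp(L/G_l)=Q_l$ and $q_E=1=Q_{n+1}$. The ideals on $R_j$ lie between two fixed ideals whose quotient has codimension $j$. So $\deg q_{R_j}\le n-j+1$, that is, $\cL_l\cdot R_j=0$ for $l<j$.
\end{defrem}

\subsection{Positivity}
We write $f\succeq g$ if $f-g$ is a non-negative linear combination of the $Q_l$.

\begin{lemma}\label{positive}
a) If $1\le l\le n$ and $s\le A_l$, then $[s]_l\succeq0$.

b) Let $J\in\HH$ be a Borel ideal, $1\le l<n$, and let $w\in J_l$ be a monomial in $x_1,\dots,x_l$ with $\deg w\le\max\{A_l,r_{l+1}\}$. Then $\hp(wK_w)\succeq Q_{l+1}$.
\end{lemma}
\begin{proof}
a) Use descending induction on $l$, the equality $[A_l]_l=Q_{l+1}+p_{l+1}$, and \eqref{pascal}.

b) By Lemma \ref{pieces}\,a), $\hp(wK_w)$ equals $[\deg w]_l$ minus the terms of those pieces of level $>l$ which lie in $wP_l$. By a) and \eqref{pascal},
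$$[\deg w]_l\succeq[A_l]_l-\sum_{A_l\le s<\deg w}[s]_{l+1}.$$
By Lemma \ref{pieces}\,b) the terms of the last sum come from pieces of level $l+1$. These pieces are not in $wP_l$, for reasons of degree. So all subtracted terms are distinct terms of the expansion \eqref{expansion} of $p_{l+1}$. By a) the remaining terms of that expansion are $\succeq0$. Hence $\hp(wK_w)\succeq[A_l]_l-p_{l+1}=Q_{l+1}$.
\end{proof}

\begin{theorem}\label{nef}
For all $n$ and $p$, the line bundles $\cL_1,\dots,\cL_{n+1}$ are nef.
\end{theorem}
\begin{proof}
Let $C$ be a smooth connected projective curve mapping to $\HH$, and let $\cI\subset\cO_{C\times\PP^n}$ be the induced family of ideals. We have to show that $q_C\succeq0$. Let $J$ be the generic initial ideal of a general member. Choose very general coordinates, and let $\cI_l$ be the restriction of $\cI$ to $C\times\PP^l$. It is an ideal sheaf, hence flat over $C$.

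\emph{Claim: For $1\le l<n$ all fibres of $\cI_l$ over $C$ are $\varrho_l$-regular, where $\varrho_l=\max\{A_l,r_{l+1}\}$.}

Consider triples $(c,\Pi,\Pi')$, where $c\in C$ and $\Pi\subset\Pi'$ are subspaces of dimensions $l$ and $l+1$. Let $Z_c$ be the subscheme defined by the fibre $\cI_c$. If $\cO_\Pi$ and $\cO_{Z_c}$ are Tor-independent, then $\cI_c\otimes\cO_\Pi$ is an ideal sheaf with coefficients $a_1,\dots,a_l$, so it is $A_l$-regular. This condition on $(c,\Pi)$ fails on a closed set which contains no fibre over $C$.

For $(c,\Pi')$ in a dense open set, $\cI_c\otimes\cO_{\Pi'}$ is an $r_{l+1}$-regular ideal sheaf. Then its restriction to \emph{every} hyperplane $\Pi\subset\Pi'$ is $r_{l+1}$-regular.

An irreducible divisor of triples on which both conditions fail would be a union of fibres of both projections, to $(c,\Pi)$ and to $(c,\Pi')$. So it would be a fibre over $C$, which we have excluded. Hence both conditions fail only in codimension $\ge2$. For general $\Pi\subset\Pi'$, one of them therefore holds at each point of $C$. This proves the Claim.

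Let $\cA$ be a sufficiently high power of a fixed ample line bundle on $C$, and put $N=h^0(\cA)$. Consider the saturated submodule
$$\cM=\bigoplus_tH^0\bigl(C\times\PP^n,\cI\otimes\cA(t)\bigr)\subset H^0(\cA)\otimes S=S^N.$$
Riemann--Roch on $C$ gives $\hp(\cM)=N\hp(J)-q_C$. Let $\bigoplus_iJ^{(i)}$ be the generic initial module of $\cM$. An element of $\cM$ is an element of the ideal of the generic fibre, with the same leading monomial. So $J^{(i)}\subset J$, and
$$q_C=\sum_{i=1}^N\hp(J/J^{(i)}).$$

Let $\pr$ denote the projection to $\PP^l$. By Serre vanishing we have $R^1\pr_*(\cI_l\otimes\cA)=0$ for all $l$. So the restriction of $\tilde\cM$ to $\PP^l$ is $\pr_*(\cI_l\otimes\cA)$. By the Claim, Serre vanishing on $C$ and the Leray spectral sequence, this sheaf is $\varrho_l$-regular. By Proposition \ref{gin}\,a) and Lemma \ref{pieces}\,b), the pieces of $J^{(i)}$ of level $l<n$ have degree $<\varrho_l$.

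If $J^{(i)}=0$, then $\hp(J/J^{(i)})=Q_1$. Otherwise $\hp(J/J^{(i)})$ is the sum of the polynomials $\hp(wK_w)$, where $w$ runs through the pieces of $J^{(i)}$ and $K_w$ is formed with respect to $J$. For a piece of level $l$ this polynomial is zero unless $w\in J_l$. In that case it is $Q_{n+1}$ if $l=n$, and it is $\succeq0$ by Lemma \ref{positive}\,b) if $l<n$. Hence $q_C\succeq0$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $\HH=\Hilb^p(\PP^n)$, where $p$ is the Hilbert polynomial of a proper closed subscheme. Let $\Sigma$ consist of the indices $l\le n$ with $a_l>0$, together with $n+1$ if $\varepsilon=1$.

a) The first Chern class is an isomorphism $\Pic(\Hsn)\to H^2(\HH,\Z)$. This group is free, and the nef line bundles $\cL_l$ with $l\in\Sigma$ and $\cP_j$ with $j$ rigid form a basis.

b) Assume that no index is rigid. Then the $\cL_l$ with $l\in\Sigma$ form a basis of the N\'eron--Severi group of $\HH$. A line bundle on $\HH$ is nef, respectively ample, if and only if all its coordinates in this basis are non-negative, respectively positive. The cone of curves is spanned by the $F_l$ and, if $\varepsilon=1$, by $E$.
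\end{theorem}
\begin{proof}
a) Arrange the curves and the bundles in the orders
$$F_1,\ R_2,\ F_2,\ \dots,\ R_n,\ F_n,\ E\qquad\text{and}\qquad\cL_1,\ \cP_2,\ \cL_2,\ \dots,\ \cP_n,\ \cL_n,\ \cL_{n+1}.$$
Keep only those $R_j$ and $\cP_j$ with $j$ rigid, and only those other entries which belong to $\Sigma$. By Lemma \ref{degreeP} and by \ref{taut}, each bundle has degree $1$ on its own curve and degree $0$ on all later curves. So the intersection matrix is unitriangular.

By Proposition \ref{curves} the group $H^2(\HH,\Z)$ is torsion-free. By Corollary \ref{upper} and \ref{test}\,C), a class is determined by its degrees on these curves. Since $\Hsn\to\HH$ is a homeomorphism, the Chern classes of our bundles form a basis. The $\cL_l$ are nef by Theorem \ref{nef}, and the $\cP_j$ are globally generated.

It remains to see that $H^1(\Hsn,\cO)=0$. Let $\underline\Omega^0$ be the Du Bois complex of $\HH_{\mathrm{red}}$. Its zeroth cohomology sheaf is the structure sheaf of $\Hsn$ \cite[5.2]{Sa}, so $H^1(\Hsn,\cO)$ injects into $\mathbb H^1(\underline\Omega^0)$. The latter is a quotient of $H^1(\HH,\C)$ by \cite{DB}, and this vanishes by Proposition \ref{curves}.

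b) Now the basis consists of nef line bundles on $\HH$ itself, and its dual basis consists of the curves $F_l$ and $E$. This determines both cones. The statement on ampleness is Kleiman's criterion.
\end{proof}

\begin{corollary}\label{smooth}
Let $p$ be the Hilbert polynomial of a smooth connected variety $Z\subset\PP^n$ of dimension $r\ge1$ which lies in no linear subspace of dimension $r+1$. Then $H^2(\HH,\Z)\cong\Z^{r+2}$, and the nef cone of $\HH$ is the simplicial cone spanned by $\cL_{n-r},\dots,\cL_{n+1}$.
\end{corollary}
\begin{proof}
Put $c=n-r$. Then $c\ge2$, $a_l=0$ for $l<c$, and $a_c=\deg Z\ge3$. Let $J$ be the generic initial ideal of $Z$. Linear forms lift from a general hyperplane section of an integral variety of positive dimension. So $J_j$ contains fewer than $c-1$ variables for $j\ge c$, whence $\delta_j\ne0$. By \eqref{expansion} it follows that $a_l>0$ for $c\le l\le n$. By Lemma \ref{typeII} there is no rigid index of type II or III.

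Suppose that $j$ is rigid of type I, and take $\Lambda$ and $e$ from Proposition \ref{grassI}. If $j=c$, then $Z\not\subset\Lambda$. So a general line $\lambda\subset\Lambda$ misses $Z$, and $\cI_Z\otimes\cO_\lambda=\cO_\lambda$. If $j>c$, then $e\ge\deg Z$, and $\cI_Z(e)$ is globally generated because $Z$ is smooth \cite{Mu}. In both cases there is no non-zero map $\cI_Z\to\cO_\lambda(-e-1)$. This is a contradiction, so Theorem \ref{main}\,b) applies.
\end{proof}

\begin{example}
Let $p=dt+1-g$ with $d\ge3$, and let $n\ge3$. Then $a_{n-1}=d$ and $a_n=\binom{d-1}2-g$. Only the index $n-1$ can be rigid, and $p-T_{n-1}=\lfloor(d-2)^2/4\rfloor-g$. Hence
$$\rho=\begin{cases}3,&\text{if }g\le(d-2)^2/4;\\4,&\text{if }(d-2)^2/4<g<\binom{d-1}2;\\2,&\text{if }g=\binom{d-1}2.\end{cases}$$
For $n=3$ these are the ranks of the first Chow group found in \cite{Go11}, and in the first range we recover the cones of \cite{Go14}. In the second range the Picard number of $\HH$ is left undecided between $3$ and $4$ in \cite{Go11}. Theorem \ref{main} shows that the second Betti number of $\HH$ and the Picard number of $\Hsn$ are both $4$. The additional class comes from a morphism which attaches a plane to each curve.
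\end{example}

\begin{question}\label{question}
Assume that $p$ has a rigid index $j$. Does $\cP_j$ descend from $\Hsn$ to the scheme $\HH$? What are the extremal rays of the nef cone in this case? We also do not know whether the bundles $\cL_l$ are semiample. For space curves a question of this kind is raised in \cite{Go14}.
\end{question}

\begin{thebibliography}{GKM}
\bibitem[Ch]{Ch} D.~Chen, \emph{Mori's program for the Kontsevich moduli space $\overline{\mathcal M}_{0,0}(\PP^3,3)$}, Int. Math. Res. Not. (2008).
\bibitem[CCN]{CCN} D.~Chen, I.~Coskun, S.~Nollet, \emph{Hilbert scheme of a pair of codimension two linear subspaces}, Comm. Algebra 39 (2011).
\bibitem[DB]{DB} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).
\bibitem[E]{E} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
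\bibitem[Fo]{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface II}, Amer. J. Math. 95 (1973).
\bibitem[Fu]{Fu} S.~Fumasoli, \emph{Connectedness of Hilbert scheme strata defined by bounding cohomology}, Dissertation, Universit\"at Z\"urich, 2005.
\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz, R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).
\bibitem[Go1]{Go78} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).
\bibitem[Go2]{Go11} G.~Gotzmann, \emph{Computation of the first Chow group of a Hilbert scheme of space curves}, arXiv:1103.0122.
\bibitem[Go3]{Go14} G.~Gotzmann, \emph{Some geometric properties of Hilbert schemes of space curves}, arXiv:1406.5361.
\bibitem[Gr]{Gr} M.~Green, \emph{Generic initial ideals}, in: Six lectures on commutative algebra, Birkh\"auser, 1998.
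\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966).
\bibitem[Ho]{Ho} G.~Horrocks, \emph{Fixed point schemes of additive group actions}, Topology 8 (1969).
\bibitem[HU]{HU} C.~Huneke, B.~Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. 2 (1993).
\bibitem[LQZ]{LQZ} W.-P.~Li, Z.~Qin, Q.~Zhang, \emph{On the geometry of the Hilbert schemes of points in the projective plane}, arXiv:math/0105213.
\bibitem[Ma]{Ma} D.~Mall, \emph{Connectedness of Hilbert function strata and other connectedness results}, J. Pure Appl. Algebra 150 (2000).
\bibitem[Mu]{Mu} D.~Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on algebraic varieties, C.I.M.E., 1970.
\bibitem[Pa]{Pa} K.~Pardue, \emph{Nonstandard Borel-fixed ideals}, Ph.D. thesis, Brandeis University, 1994.
\bibitem[PS]{PS} I.~Peeva, M.~Stillman, \emph{Connectedness of Hilbert schemes}, J. Algebraic Geom. 14 (2005).
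\bibitem[Ra]{Ra} R.~Ramkumar, \emph{Quot schemes on projective space}, arXiv:2611.34844.
\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem[SS]{SS} R.~Skjelnes, G.~G.~Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. 794 (2023).
\end{thebibliography}
\end{document}
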